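# Exact Infinitely Coloured Black Holes

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that $SU(\infty)$ Einstein-Yang-Mills theory with a negative cosmological constant has exact, static, spherically symmetric black holes carrying infinitely many gauge field parameters. Such black holes have so far been constructed only as perturbation series, for large $|\Lambda|$ or a small gauge field. Here $\Lambda<0$, the horizon radius and the positive gauge field profile at infinity are all arbitrary. The solutions have a smooth, non-degenerate horizon, have the least mass compatible with these data, and are linearly stable under spherically symmetric perturbations. They are unique for generic profiles, and they arise as limits of least-mass $SU(N)$ configurations.

## 1 Introduction

Hairy black holes in Einstein-Yang-Mills (EYM) theory have been studied since the work of Bartnik and McKinnon and of Bizoń [1]. A negative cosmological constant can stabilize the hair. This was shown for $SU(2)$ in [2] and, at large $|\Lambda|$, for $SU(N)$ in [3]. It is then natural to ask whether a stable black hole can carry an infinite amount of hair.

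Mavromatos and Winstanley [4], motivated by the symmetries of string theory, formulated the EYM equations for $SU(\infty)$, the group of area-preserving maps of a sphere [5]. They computed the first terms of black hole solutions in powers of $1/\Lambda$ and in powers of the gauge field amplitude. Whether exact solutions exist at finite $\Lambda$, and whether any are stable, was listed as open in the review [6].

The closest later work is by Baxter. In [7] he added electric fields, carried the $1/\Lambda$ expansion to all orders, and found that in this regime a charge function at infinity characterizes the solution. In [8] he reported linear stability as $|\Lambda|\to\infty$, subject to a pointwise inequality on the gauge field. These constructions are perturbative, and we know of no proof that the series represent exact solutions. For gauge groups of finite dimension, exact solutions with small boundary data follow from the implicit function theorem [9].

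In this paper we remove the expansion parameter. For finite $N$ one usually integrates ordinary differential equations outwards from the horizon. The $SU(\infty)$ equation is elliptic, so this would be a Cauchy problem for an elliptic equation. We therefore prescribe the gauge field at infinity and minimize the mass. Two observations make this work:

- The apparent degeneracy of the equation at the poles of the internal sphere disappears on an auxiliary four-sphere.
- The Einstein equations alone control the geometry well enough to exclude a singular or extremal horizon, however large the data are.

Several ingredients are borrowed. The mass functional, and the relation of its second variation to the pulsation equation, are known for finite-dimensional groups [10]. The dual variable used in the sphaleronic sector goes back to [11]. Deducing generic uniqueness of minimizers from unique continuation is an idea of Morgan [12], and unique continuation from the anti-de Sitter (AdS) boundary has been studied in other settings [13].

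Section 2 sets up the field equations. In section 3 we state the result and construct the black holes. Section 4 treats stability, uniqueness, and the limits $N\to\infty$ and $\Lambda\to0$. Our conclusions are in section 5.

## 2 Ansatz and field equations for the $SU(\infty)$ gauge field

### 2.1 The gauge field and an auxiliary four-sphere

We use the model of [4], with its normalization $\kappa=3$. Elements of the Lie algebra are functions on an internal sphere with coordinates $(\xi,\phi)$, $-1\le\xi\le1$, and the commutator is the Poisson bracket. A spherically symmetric potential consists of two real functions $a_t,a_r$ of $(t,r,\xi)$, with zero mean in $\xi$, and a complex function

$$C=\sqrt{1-\xi^2}\;w\,e^{i\gamma}e^{i\phi}.$$

We take $w$ and $\gamma$ to be smooth in $\xi\in[-1,1]$, so that $C$ has a rapidly convergent expansion in the harmonics $Y_{l,1}$. The function called $f$ in [4] is $\sqrt{1-\xi^2}\,w$.

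Regard $\xi$ as the height function on the unit sphere $S^4$. Smooth functions of $\xi$ are then the smooth zonal functions on $S^4$. The normalized average, gradient and Laplacian are

$$\langle g\rangle=\tfrac34\int_{-1}^1(1-\xi^2)g\,d\xi,\qquad |\nabla g|^2=(1-\xi^2)g_\xi^2,\qquad \Delta g=(1-\xi^2)g_{\xi\xi}-4\xi g_\xi .$$

The operator which appears in the field equations is

$$Lg=-\tfrac12\partial_\xi^2\big[(1-\xi^2)g\big]=g-\tfrac12\Delta g ,$$

which is symmetric and satisfies $L\ge1$. With a prime for $\partial_r$, define

$$K=\langle w'^2\rangle,\qquad P=\big\langle (w^2-1)L(w^2-1)\big\rangle=\big\langle (w^2-1)^2+\tfrac12|\nabla w^2|^2\big\rangle . \tag{1}$$

An integration by parts shows that $K=\frac32G$ and $P=3r^4p_\vartheta$ in the notation of [4].

### 2.2 Field equations

Put $\Lambda=-3/\ell^2$, $h(r)=r+r^3/\ell^2$ and $A=h'=1-\Lambda r^2$. The metric is

$$-\sigma^2\mu\,dt^2+\mu^{-1}dr^2+r^2d\Omega^2,\qquad r\mu=h-2m .$$

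The covariant derivative is $\partial_\alpha C+\{a_\alpha,C\}=(\partial_\alpha w/w+ip_\alpha)C$, where $p_\alpha=\partial_\alpha\gamma+\partial_\xi a_\alpha$ is gauge invariant. Let $e=\partial_ta_r-\partial_ra_t$ and $E=e_\xi=\dot p_r-p_t'$. Writing $e=\partial_\xi[(1-\xi^2)y]$ and integrating by parts gives $\frac34\int e^2d\xi=\frac12\langle EL^{-1}E\rangle$. The usual spherically reduced EYM action, with traces replaced by integrals, is therefore

$$\int\sigma\Big\{m'-\mu\langle w'^2+w^2p_r^2\rangle+\frac{\langle\dot w^2+w^2p_t^2\rangle}{\sigma^2\mu}+\frac{r^2\langle EL^{-1}E\rangle}{2\sigma^2}-\frac{P}{2r^2}\Big\}\,dr\,dt . \tag{2}$$

It is supplemented by the momentum constraint $\dot m=2\mu\langle\dot ww'+w^2p_tp_r\rangle$. Varying $\sigma$ shows that all initial data satisfy

$$m'\ge\mu K+\frac{P}{2r^2}\qquad\text{where }\mu>0. \tag{3}$$

For static, purely magnetic fields we have $p_\alpha=0$, and we recover the equations of [4] in the form

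$$m'=\mu K+\frac{P}{2r^2},\qquad \sigma'=\frac{2\sigma K}{r}, \tag{4}$$

$$(\sigma\mu w')'=\frac{\sigma}{r^2}\,wL(w^2-1). \tag{5}$$

We shall also use the identity

$$wL(w^2-1)=-\operatorname{div}(w^2\nabla w)+w|\nabla w|^2+w(w^2-1). \tag{6}$$

It shows that (5) is elliptic wherever $w>0$ and $\mu>0$, including at $\xi=\pm1$.

## 3 Black hole solutions of the $SU(\infty)$ field equations

### 3.1 Embedded solutions and the main result

If $w$ does not depend on $\xi$, then (4) and (5) are the $SU(2)$ equations, and $w\equiv1$ gives Schwarzschild-AdS. We look for solutions with a prescribed, in general non-constant, profile at infinity.

Fix $r_h>0$ and a smooth function $w_\infty>0$ on $[-1,1]$. Put

$$z=1/r,\qquad w_-=\min(1,\min w_\infty),\qquad w_+=\max(1,\max w_\infty).$$

We use three terms.

- A *configuration* consists of a smooth function $w>0$ of $(z,\xi)\in[0,1/r_h]\times[-1,1]$, equal to $w_\infty$ at $z=0$, and a bounded $C^1$ function $m(r)$ obeying (3), with $\mu(r_h)=0$ and $\mu>0$ for $r>r_h$. Its mass is $M=m(\infty)$.
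- A *nodeless black hole* is a configuration which solves (4) and (5), with $m$ and $\sigma>0$ smooth on $0\le z\le1/r_h$, $\sigma(\infty)=1$ and $\mu'(r_h)>0$.
- A *ground state* is a nodeless black hole whose mass is the least among all configurations with the same $r_h$ and $w_\infty$.

**Theorem.** *Let $\Lambda<0$ and $r_h>0$.*

*(a) For every smooth $w_\infty>0$ there is a ground state, with $w_-\le w\le w_+$. Its mass $\mathcal M(r_h,w_\infty)$ is strictly increasing in $r_h$.*

*(b) Every ground state is linearly stable under spherically symmetric perturbations. In both the gravitational and the sphaleronic sector the pulsation operator is non-negative, so there is no exponentially growing mode.*

*(c) The ground state is unique for all $w_\infty$ in a dense $G_\delta$ subset of the smooth positive functions.*

*(d) The least $SU(N)$ masses $\mathcal M_N$, defined in section 4.3, converge to $\mathcal M$ as $N\to\infty$.*

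The profile $w_\infty$ is equivalent to the charge function

$$q(\xi)=\xi+\tfrac12\partial_\xi\big[(1-\xi^2)w_\infty^2\big],$$

introduced, up to normalization, in [7]. Part (a) thus gives a family labelled by an arbitrary positive function. The inequality $P(r_h)<r_h^2(1-\Lambda r_h^2)$, which a regular horizon requires, will be a consequence of the proof rather than a restriction on the data.

The rest of this section proves (a). The letter $C$ now denotes constants.

### 3.2 Minimizing the mass

Define

$$\sigma_w(r)=\exp\Big(-\int_r^\infty\frac{2K}{r}\,dr\Big),\qquad F(\sigma,w)=\int_{r_h}^\infty\Big[(1-\sigma)A+\frac{\sigma P}{r^2}\Big]dr .$$

**Lemma 1.** *Every configuration has $2M\ge h(r_h)+F(\sigma_w,w)$, with equality if equality holds in (3).*

*Proof.* With $\sigma=\sigma_w$, (3) reads $(\sigma r\mu)'\le\sigma(A-P/r^2)$. Integrate from $r_h$ and use $r\mu=h-2m$:

$$2\sigma m\ge h(r_h)+\int_{r_h}^r\Big[(1-\sigma)A+\frac{\sigma P}{r^2}\Big]dr-(1-\sigma)h .$$

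Since $1-\sigma=O(r^{-4})$, the last term vanishes at infinity. ∎

Along a minimizing sequence $K$ might concentrate, or a larger horizon might form. To allow for both, we enlarge the class of competitors. Call $(\sigma,w)$ *admissible* if:

1. $\sigma:(r_h,\infty)\to[0,1]$ is non-decreasing and not identically zero. We put $R_0=\inf\{r:\sigma(r)>0\}$.
2. $w$ is a bounded positive zonal function on $r>R_0$. It lies in $H^1((0,z_1)\times S^4)$ for each $z_1<1/R_0$ and has trace $w_\infty$ at $z=0$.
3. $\sigma/\sigma_w$ is non-decreasing on $(R_0,\infty)$.

We set $\sigma P=0$ where $\sigma=0$. The pair $(1,w_\infty)$ is admissible, with finite $F$. By (1), truncating $w$ to $[w_-,w_+]$ increases neither $K$ nor $P$. It therefore preserves admissibility and does not increase $F$.

**Lemma 2.** *Let $(\sigma_i,w_i)$ be admissible, with $F$ bounded, with $w_i$ lying between fixed positive constants, and with boundary values converging smoothly to $w_\infty$. Then a subsequence converges to an admissible pair $(\sigma,w)$ with boundary value $w_\infty$, and $F(\sigma,w)\le\liminf F(\sigma_i,w_i)$.*

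*Proof.* By Helly's theorem we may assume that $\sigma_i\to\sigma$ pointwise. Monotonicity gives $(1-\sigma_i(r))(h(r)-h(r_h))\le F(\sigma_i,w_i)$, so $\sigma\not\equiv0$.

Fix $r_1>R_0$. For large $i$ we have $\sigma_i\ge c>0$ on $[r_1,\infty)$. Condition 3 then gives

$$\int_{r_1}^\infty\frac{2K_i}{r}\,dr\le-\log c,\qquad 1-\sigma_i(r)\ge2c\int_r^\infty\frac{K_i}{r}\,dr\quad(r\ge r_1).$$

Multiply the second inequality by $A$ and integrate. Together with the first, this bounds

$$\int_{r_1}^\infty r^2K_i\,dr=\int_0^{1/r_1}\langle(\partial_zw_i)^2\rangle\,dz .$$

The bound on $F$ also bounds $\int_0^{1/r_1}P_i\,dz$. Hence $w_i$ is bounded in $H^1((0,1/r_1)\times S^4)$.

A diagonal subsequence converges weakly in these spaces and strongly in $L^2$, and the traces converge. The inequalities

$$\log\sigma_i(r_2)-\log\sigma_i(r_1)\ge\int_{r_1}^{r_2}\frac{2K_i}{r}\,dr$$

pass to the limit by weak lower semicontinuity, which gives condition 3. The first term of $F$ is lower semicontinuous by Fatou's lemma. The second is lower semicontinuous because $\sqrt{\sigma_i}\,(w_i^2-1)$ converges weakly in $L^2(dz;H^1(S^4))$ on each $(0,1/r_1)$. ∎

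Thus $F$ has a minimizer with $w_-\le w\le w_+$. Let $(\sigma,w)$ be any such minimizer. We show that it is a nodeless black hole.

### 3.3 The solution outside the horizon

Define

$$n(r)=\int_{r_h}^r\sigma\Big(A-\frac{P}{r^2}\Big)dr .$$

Replacing $\sigma$ by zero on $(r_h,r)$ changes $F$ by $n(r)$, so $n\ge0$. Also

$$n(r)\ge h(r)-h(r_h)-F\to\infty .$$

Let $R\ge r_h$ be the largest zero of $n$. On $(R,\infty)$ both $n$ and $\sigma$ are positive. We replace $\sigma$ by zero below $R$, and the pair remains a minimizer.

**The Einstein equations.** Let $\theta=\sigma/\sigma_w$, and suppose that $\theta(r_1)<\theta(r_2)$ for some $R<r_1<r_2$. Put

$$g(r)=\log\theta(r_2)-\log\theta(\hat r),$$

where $\hat r$ is the point of $[r_1,r_2]$ nearest to $r$. Then $g$ is non-increasing, and $(\sigma e^{\varepsilon g},w)$ is admissible for $0\le\varepsilon\le1$. At $\varepsilon=0$,

$$\frac{dF}{d\varepsilon}=-\int_R^\infty g\,n'\,dr=\int n\,dg<0,$$

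which contradicts minimality. So $\theta$ is constant on $(R,\infty)$, and finiteness of $F$ forces $\theta=1$.

Now define $\mu=n/(r\sigma)$, which is positive on $(R,\infty)$. The relations $\sigma=\sigma_w$ and $n'=\sigma(A-P/r^2)$ are exactly (4).

**The Yang-Mills equation.** Let $\chi$ be a bounded zonal $H^1$ function supported in a compact subinterval of $(R,\infty)$. Vary $w$ to $w+\varepsilon\chi$, and $\sigma$ to $\sigma_{w+\varepsilon\chi}$ on $(R,\infty)$. The first variation of $\sigma$ is $-\sigma\int_r^\infty4\langle w'\chi'\rangle\,dr/r$. Integrating by parts with $n(R)=0$, we find

$$\frac{dF}{d\varepsilon}=4\int_R^\infty\sigma\Big[\mu\langle w'\chi'\rangle+\frac1{r^2}\langle w\chi\,L(w^2-1)\rangle\Big]dr . \tag{7}$$

This must vanish, and that is the weak form of (5). Averaging over $SO(4)$ extends it to non-zonal $\chi$.

**Regularity.** We use the following standard results for scalar equations [14].

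> **(R)** Let $u$ be a bounded $H^1$ weak solution of $\operatorname{div}(\mathsf a(x,u)Du)=B(x,u,Du)$, where $\mathsf a$ is bounded and uniformly elliptic and $|B|\le C(1+|Du|^2)$. Then (i) $Du\in L^p_{\rm loc}$ for some $p>2$, and (ii) if $\mathsf a$ is Hölder continuous, $u\in C^{1,\alpha}_{\rm loc}$ for some $\alpha>0$. Both statements hold up to a smooth boundary carrying smooth Dirichlet data.

Put $\nu=z^2\mu=\ell^{-2}+z^2-2mz^3$. In terms of $z$ the equations are

$$(\sigma\nu w_z)_z=\sigma\,wL(w^2-1),\qquad m_z=-\nu\langle w_z^2\rangle-\tfrac12P,\qquad \sigma_z=-2z^3\sigma\langle w_z^2\rangle . \tag{8}$$

Since $n-h$ is bounded, the coefficient $\sigma\nu=z^3n$ is continuous and positive on $[0,1/R)$, with value $\ell^{-2}$ at $z=0$. By (6), the first equation is of type (R).

By (i), $\langle w_z^2\rangle$ and $P$ lie in $L^{p/2}_{\rm loc}$, so $m$ and $\sigma$ are Hölder continuous. By (ii), $w\in C^{1,\alpha}$. Whenever $w\in C^{j,\alpha}$ with $j\ge1$, the last two equations in (8) give $m,\sigma\in C^{j,\alpha}$, and Schauder theory then gives $w\in C^{j+1,\alpha}$. The solution is therefore smooth on $0\le z<1/R$.

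### 3.4 The horizon

So far we know only that $\sigma r\mu\to0$ at $R$. The geometry there could be singular or extremal. The next proposition excludes both, and it is the step that allows arbitrary data.

**Proposition 3.** *Let $R>0$, and let $(w,m,\sigma)$ be a smooth solution of (4) and (5) on $(R,\infty)$. Suppose that $0<w_-\le w\le w_+$, $\mu>0$, $0<\sigma\le1$, and that $n=\sigma r\mu\to0$ as $r\to R$. Then the solution extends smoothly to $r=R$, with $\sigma(R)>0$, $\mu(R)=0$ and $\mu'(R)>0$.*

*Proof.* The function $2\sigma m=\sigma h-n$ has derivative $\sigma'h+\sigma P/r^2\ge0$ and a non-negative limit at $R$. So $m\ge0$, and $\mu$ is bounded on $(R,R+1]$. Introduce

$$v=\sqrt\mu,\qquad ds=\frac{dr}{rv},\qquad \Phi=\frac{\sigma v}{r},\qquad H=\frac{\Phi_s}{\Phi},\qquad k=\langle w_s^2\rangle .$$

Let $R<r\le R+1$ correspond to $s_0<s\le s_1$, where possibly $s_0=-\infty$. Equations (5) and (4) become

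$$w_{ss}+Hw_s=wL(w^2-1), \tag{9}$$

$$2v_s+v^2=A-\frac{2k+P}{r^2}, \tag{10}$$

$$2Hv+3v^2=A+\frac{2k-P}{r^2}. \tag{11}$$

Multiplying (9) by $w_s$ and averaging gives $(2k-P)_s=-4Hk$. Subtracting (10) from (11) gives $2v_s+4k/r^2=2Hv+2v^2$. Now differentiate (11), using these two identities, $r_s=rv$ and $A_s=2v(A-1)$. The result is

$$H_s+H^2+Hv+3v_s=A-1-\frac{2k-P}{r^2}.$$

Eliminating $Hv$ and $v_s$ by (11) and (10), we obtain

$$\Phi_{ss}=W\Phi,\qquad W=3v^2-1-A+\frac{3P}{r^2}. \tag{12}$$

Since $v$ is bounded, integrating (10) shows that every interval $I\subset(s_0,s_1)$ satisfies

$$\int_I\big(k+P+|W|\big)\,ds\le C(1+|I|). \tag{13}$$

*Step 1: $s_0$ is finite.* Suppose that $s_0=-\infty$.

We first show that $H$ is bounded on $(-\infty,s_1-1]$. For $s_*$ in this range put $Z=\int_{s_*}^sW\,ds$. By (13), $|Z|\le C_1$ for $|s-s_*|\le1$, with $C_1$ independent of $s_*$. The function $y=H-Z$ solves $y_s=-(y+Z)^2$. If $|y(s_*)|>\max(2C_1,4)$, then in one of the two directions $|y|$ grows at a rate of at least $y^2/4$. It then blows up within unit distance, which is impossible. This bounds $H(s_*)=y(s_*)$.

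Next consider the bounded function $U=\langle\frac12w^2-\log w\rangle$. By (9),

$$U_{ss}+HU_s=\langle(1+w^{-2})w_s^2\rangle+P\ge k+P. \tag{14}$$

So $\Phi U_s$ is non-decreasing. Suppose it were negative at some point. Since $\Phi$ is bounded, $U_s$ would stay below a negative constant at all smaller $s$, and $U$ would be unbounded. Hence $U_s\ge0$.

Integrating (14) up to $s_2=s_1-1$ now gives

$$\int_{-\infty}^{s_2}(k+P)\,ds\le U_s(s_2)+\sup_{s\le s_2}|H|\,(\sup U-\inf U)<\infty .$$

Also $\int_{-\infty}^{s_1}v\,ds=\log\frac{R+1}{R}$, so $v^2$ is integrable. Integrating (10) then shows that $A$ is integrable over $(-\infty,s_2)$. This is false, since $A\ge1$.

*Step 2: the horizon is non-degenerate.* Set $s_0=0$. By (13), $k$, $P$ and $W$ are integrable on $(0,s_1)$. By (10), $v$ extends continuously to $s=0$. By (12), $\Phi$ extends as a $C^1$ function, and $\Phi(0)$ and $\Phi_s(0)$ do not both vanish.

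The bound $\sigma\le1$ says that $r\Phi\le v$, so $r^3\Phi^2\le r^2\Phi v=n\to0$. Therefore $\Phi(0)=0$ and $c=\Phi_s(0)>0$, so that $sH\to1$.

By (11), $Hv$ is integrable, which forces $v(0)=0$. Then (10) gives $v\le Cs$. We conclude that $\Phi$ and $v$ are both comparable to $s$. Hence $\sigma=r\Phi/v$ is bounded away from zero, and both $\mu$ and $r-R=\int_0^s rv\,ds$ are comparable to $s^2$.

*Step 3: smoothness.* We have $\Phi_s-c=\int_0^sW\Phi\,ds=O(s)$, so $\Phi/s$ is Lipschitz. Define

$$\varrho=s\exp\int_0^s\Big(\frac c\Phi-\frac1s\Big)ds,\qquad e^u=\frac{ds}{d\varrho}=\frac{\Phi}{c\varrho}.$$

Then $u$ is Lipschitz. Regard $\varrho$ as $|x|$ with $x\in\mathbb R^2$. On radial functions, $\partial_s^2+H\partial_s=e^{-2u}\Delta_x$. Equations (9) and (12), together with $\Phi\,(r^2)_s=2n$, give

$$\Delta_xw=e^{2u}wL(w^2-1),\qquad \Delta_x(r^2)=2e^{2u}(r^2A-P),\qquad \Delta_xu=e^{2u}W \tag{15}$$

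on a punctured disc. In $W$ we have $v^2=e^{-2u}|\nabla_xr|^2/r^2$.

The functions $w,r,u$ are bounded and have square-integrable gradients, and $P$ and $W$ are integrable. A logarithmic cut-off therefore shows that (15) holds weakly across $x=0$.

By (6) and (R)(ii), $w\in C^{1,\alpha}$ on the product of the disc with $S^4$. Whenever $w\in C^{j,\alpha}$ we have $P\in C^{j-1,\alpha}$. Then (15) gives, in turn, $r$, $u$ and $w$ in $C^{j+1,\alpha}$. So all three are smooth.

A smooth radial function of $x$ is a smooth function of $|x|^2$. Since $r-R$ is comparable to $|x|^2$, $w$ is a smooth function of $(r,\xi)$ up to $r=R$. The equations (4) are linear in $m$ and $\sigma$, so these are smooth too. Finally, $\mu$ is comparable to $r-R$, which gives $\mu'(R)>0$. ∎

**Proof of (a).** Apply Proposition 3 to the minimizer. By (4),

$$A(R)-\frac{P(R)}{R^2}=R\mu'(R)>0 .$$

Suppose that $R>r_h$. Extend $\sigma$ and $w$ to $(R-\varepsilon,R)$ by their values at $R$. The new pair is admissible, and $F$ decreases by

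$$\sigma(R)\int_{R-\varepsilon}^R\Big(A-\frac{P(R)}{r^2}\Big)dr,$$

which is positive for small $\varepsilon$. This contradicts minimality, so $R=r_h$. The minimizer is thus a nodeless black hole. By Lemma 1 it is a ground state, and

$$2\mathcal M=h(r_h)+\min F .$$

For monotonicity, take a minimizer with horizon radius $\tilde r_h>r_h$ and extend it by $\sigma=0$. This gives an admissible pair for $r_h$, with the same value of $h+F$. It has $R>r_h$, so it is not a minimizer for $r_h$. Hence $\mathcal M(r_h,w_\infty)<\mathcal M(\tilde r_h,w_\infty)$. ∎

## 4 Properties of the hair

### 4.1 Linear stability

The action (2) is even in $p_\alpha$. Perturbations of a static solution therefore split into a sphaleronic sector, containing $p_\alpha$, and a gravitational sector, containing the perturbations of $w$, $m$ and $\sigma$. We keep the gauge field at infinity fixed.

**Sphaleronic sector.** Put $Y=r^2L^{-1}E/\sigma$. Varying $p_r$ and $p_t$ in (2) gives

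$$\dot Y=-2\sigma\mu w^2p_r,\qquad Y'=-\frac{2w^2p_t}{\sigma\mu}.$$

Since $w>0$, $Y$ determines $p_\alpha$. Substituting in $E=\dot p_r-p_t'$ gives

$$\frac{\ddot Y}{\sigma\mu w^2}=\Big(\frac{\sigma\mu Y'}{w^2}\Big)'-\frac{2\sigma}{r^2}LY .$$

The boundary condition $p_t=0$ is a Neumann condition on $Y$. The pulsation operator is the self-adjoint operator in $L^2(dr/\sigma\mu w^2)$ associated with the form

$$\int_{r_h}^\infty\sigma\Big\langle\frac{\mu Y'^2}{w^2}+\frac{2\,YLY}{r^2}\Big\rangle dr\ \ge0 .$$

This sector is therefore stable for every nodeless black hole. The inequality $L(w^2-1)\ge0$ imposed in [8] is not needed.

**Gravitational sector.** Let $\chi$ and $m_1$ be the perturbations of $w$ and $m$. The two linearized constraints say that $\sigma(m_1-2\mu\langle w'\chi\rangle)$ is independent of $r$ and $t$. This constant describes a static change of $r_h$, and we set it to zero. The perturbation of $(\log\sigma)'$ is $4\langle w'\chi'\rangle/r$.

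Define

$$T\chi=\frac{4\sigma\mu}{r}\langle w'\chi\rangle\,w'.$$

The metric perturbations contribute $T\chi'-(T\chi)'=-T'\chi$ to the linearized Yang-Mills equation. It becomes $\ddot\chi=-\sigma\mu\,\mathcal H\chi$, where

$$\mathcal H\chi=-(\sigma\mu\chi')'+\frac{\sigma}{r^2}\big[\chi L(w^2-1)+2wL(w\chi)\big]+T'\chi .$$

For smooth $\chi$ with compact support in $(r_h,\infty)$, its quadratic form is

$$Q(\chi)=\int\sigma\Big[\mu\langle\chi'^2\rangle+\frac{\langle\chi^2L(w^2-1)+2w\chi L(w\chi)\rangle}{r^2}-\frac{8\mu}{r}\langle w'\chi\rangle\langle w'\chi'\rangle\Big]dr .$$

To find the sign of $Q$, solve the first equation in (4) for $w+\varepsilon\chi$, with $\mu_\varepsilon(r_h)=0$. For small $\varepsilon$ this gives a configuration, so $M_\varepsilon\ge\mathcal M$. Subtracting the two mass equations gives the exact identity

$$\big(\sigma(m_\varepsilon-m)\big)'=\sigma\Big[\mu_\varepsilon(K_\varepsilon-K)+\frac{P_\varepsilon-P}{2r^2}\Big].$$

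At first order, (5) turns this into $m_\varepsilon-m=2\varepsilon\mu\langle w'\chi\rangle+O(\varepsilon^2)$. Hence

$$\mu_\varepsilon=\mu-\frac{4\varepsilon\mu}{r}\langle w'\chi\rangle+O(\varepsilon^2).$$

Inserting this in the identity and integrating gives $M_\varepsilon-\mathcal M=\varepsilon^2Q(\chi)+O(\varepsilon^3)$. Therefore $Q\ge0$.

The Friedrichs extension of $\sigma\mu\mathcal H$ in $L^2(dr/\sigma\mu)$, which imposes $\chi=0$ at infinity, is thus non-negative. This proves (b).

### 4.2 Holography and uniqueness

Let $J=w_z|_{z=0}$ denote the boundary current. The next statement is an exact form of the holographic property discussed in [4].

**Proposition 4.** *For given $\Lambda$, two nodeless black holes with the same $M$, $w_\infty$ and $J$ coincide.*

*Proof.* Eliminating $\sigma$ from (8) gives

$$\nu w_{zz}+(2z-6mz^2+z^3P)w_z+w^2\Delta w+w|\nabla w|^2+w(1-w^2)=0 .$$

Fix $z_2<z_1$, with $[0,z_1]$ outside both horizons. For the two solutions put

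$$\eta=w_1-w_2,\qquad d=m_1-m_2,\qquad \mathcal N(z)^2=\langle\eta^2+\eta_z^2+|\nabla\eta|^2\rangle,\qquad \mathcal P=\nu_1\partial_z^2+w_1^2\Delta .$$

Subtracting the equations gives, on $[0,z_1]$,

$$\langle(\mathcal P\eta)^2\rangle^{1/2}+|d_z|\le C(\mathcal N+|d|).$$

Since $d(0)=0$, Gronwall's inequality gives $|d(z)|\le C\int_0^z\mathcal N\,dz$.

We use the Carleman estimate for a second-order elliptic operator with smooth real coefficients [15]. If $\psi=e^{-\lambda z}$ with $\lambda$ large enough, then

$$\tau\int e^{2\tau\psi}\big(u^2+|Du|^2\big)\le C\int e^{2\tau\psi}(\mathcal Pu)^2$$

for all large $\tau$ and all $u\in H^2(\mathbb R\times S^4)$ supported in $[0,z_1]\times S^4$.

The Cauchy data of $\eta$ vanish at $z=0$, so its extension by zero is in $H^2$. Apply the estimate to $\eta$ times a cut-off equal to $1$ for $z\le z_2$. As $\psi$ is decreasing, $e^{\tau\psi}|d|\le C\int_0^ze^{\tau\psi}\mathcal N\,dz$. We obtain

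$$(\tau-C)\int_0^{z_2}e^{2\tau\psi}\mathcal N^2\,dz\le Ce^{2\tau\psi(z_2)}.$$

Letting $\tau\to\infty$ gives $\eta=0$ on $[0,z_2]$, and hence $d=0$ there. The two solutions therefore agree up to the first zero of $\mu$, which is the horizon of both. ∎

**Proof of (c).** Fix $r_h$, and let $\zeta(r)$ be a smooth function vanishing near $r_h$ and equal to $1$ for large $r$.

The function $\mathcal M$ is continuous in $w_\infty$. Lower semicontinuity is Lemma 2. Upper semicontinuity follows by using $w+\zeta(\tilde w_\infty-w_\infty)$ as a competitor for a nearby profile $\tilde w_\infty$.

Now take any ground state and a smooth function $\chi(\xi)$, and use $w+t\zeta\chi$ as a competitor. By (5), only the boundary term at infinity survives in (7). Hence

$$\mathcal M(w_\infty+t\chi)\le\mathcal M(w_\infty)-\frac{2t}{\ell^2}\langle J\chi\rangle+O(t^2). \tag{16}$$

Suppose that $w_\infty$ has two different ground states. By Proposition 4 their currents differ. So the two slopes in (16) differ for some monomial $\chi=\xi^i$. Choose a rational $\beta$ strictly between them, and use the smaller slope for $t>0$ and the larger for $t<0$. For some large integer $l$ we get $\min w_\infty\ge2/l$ and

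$$\mathcal M(w_\infty+t\xi^i)-\mathcal M(w_\infty)\le\beta t-\frac{|t|}{l}\qquad\text{for }|t|\le\frac1l .$$

Let $\mathcal E(i,\beta,l)$ be the set of profiles satisfying these two conditions. It is closed, because $\mathcal M$ is continuous. It cannot contain both $w_\infty$ and $w_\infty+t\xi^i$ with $0<|t|\le1/l$, since adding the two inequalities would give $0\le-2|t|/l$. So it is nowhere dense.

There are countably many such sets, and the ground state is unique outside their union. Baire's theorem in $C^\infty[-1,1]$ gives (c). ∎

Since $\mathcal M$ is strictly increasing in $r_h$, a ground state with such a generic profile is the only ground state with its mass and charge function.

### 4.3 The limits $N\to\infty$ and $\Lambda\to0$

The $SU(N)$ ansatz [16] has gauge functions $\omega_j=\sqrt{c_j}\,w_j$, where $c_j=j(N-j)$ and $1\le j\le N-1$. Divide the Yang-Mills action by $\sum c_j=N(N^2-1)/6$, so that the embedded $SU(2)$ equations do not depend on $N$. After a summation by parts, the Einstein equations are (4) with

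$$K_N=\sum_j\pi_jw_j'^2,\qquad P_N=\sum_j\pi_j\Big[(w_j^2-1)^2+\tfrac12c_{j-1}(w_j^2-w_{j-1}^2)^2\Big],$$

where $\pi_j=6c_j/(N(N^2-1))$ and $c_0=0$. The formal correspondence with a finite-difference scheme on the grid $\xi_j=2j/N-1$ was noticed in [7].

Define $SU(N)$ configurations as in section 3.1, with $w_j(\infty)=w_\infty(\xi_j)$. Let $\mathcal M_N$ be the infimum of their masses. Lemma 1 and the truncation argument apply without change.

**Proof of (d).** For the upper bound, sample a ground state on the grid. Since $c_j=\frac14N^2(1-\xi_j^2)$, the sums $r^4K_N$ and $P_N$ are Riemann sums, converging to $r^4K$ and $P$ uniformly in $z$. So $F_N\to F$, and $n_N'\to n'$ uniformly on bounded intervals. We have $n'(r_h)>0$, $n>0$ for $r>r_h$, and $n_N\ge h-h(r_h)-F_N$. It follows that $n_N>0$ on $(r_h,\infty)$ for large $N$. The samples are therefore configurations, and $\limsup\mathcal M_N\le\mathcal M$.

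For the lower bound, take configurations with mass $\mathcal M_N+o(1)$. Truncate them to $[w_-,w_+]$, keeping their lapse functions $\sigma_N$. Define $w^N$ by interpolating $\rho=w_j^2$ linearly in $\xi$.

The functions $\rho'^2/4\rho$ and $(\rho-1)^2$ are convex in $(\rho,\rho')$. Hence, on any compact interval $I\subset(-1,1)$, the integrals (1) for $w^N$ are at most $(1+o(1))K_N$ and $(1+o(1))P_N$, uniformly in $r$.

Run the proof of Lemma 2 on $I$, and then let $I$ exhaust $(-1,1)$. The poles have zero capacity in $S^4$, so the limit pair is admissible, and $F\le\liminf F_N$. Hence $\mathcal M\le\liminf\mathcal M_N$. ∎

The limit pair in this proof is a minimizer, and so by section 3 it is a ground state. Thus the $w^N$ themselves converge, locally in $L^2$ and along a subsequence, to an exact $SU(\infty)$ black hole.

Finally, it was suggested in [4] that a small negative $\Lambda$ might serve as a regulator for asymptotically flat hair. For ground states with fixed $r_h$ and $w_\infty$, the limit can be found explicitly. Take the competitor which equals $1$ for $r\le\ell$, equals $w_\infty$ for $r\ge2\ell$, and is linear in $r$ between. It has $1-\sigma_w=O(\ell^{-2})$, with $\sigma_w=1$ for $r\ge2\ell$, and $P=0$ for $r\le\ell$. Therefore

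$$\min F=O(1/\ell),\qquad \mathcal M=\tfrac12r_h+O(1/\ell).$$

As $m$ is non-decreasing, $m\to r_h/2$ uniformly when $\Lambda\to0$. The two terms of $F$ show that $\sigma\to1$ for $r>r_h$, and that $w\to1$ locally in $L^2$. The hair recedes to infinity and the limit is the Schwarzschild black hole.

## 5 Conclusions

We have shown that infinitely coloured black holes exist as exact solutions for every negative cosmological constant, every horizon radius and every smooth positive gauge field profile at infinity. They minimize the mass and are linearly stable in both spherical sectors. This answers the two questions raised in [6], and it needs neither the small parameters of [4, 7] nor the stability condition of [8]. The convergence of the $SU(N)$ masses also justifies, in this sector, the formal large-$N$ limit on which the model is based.

Some questions remain open. Uniqueness has been proved only among ground states, and only for generic profiles. Profiles with zeros make the Yang-Mills equation degenerate and are not covered, and we have not treated solitons or dyons. Our stability result is linear and restricted to spherical symmetry. The hair is classical, so its possible role in quantum coherence, which motivated [4], is untouched.
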